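\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CM}{\underline{\mathrm{CM}}}
\newcommand{\Ran}{R^{\mathrm{an}}}

\begin{document}

\title[Nonspecialization of smooth minimal models]
{Nonspecialization of smooth minimal models and simultaneous resolution of nodal fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal model, Calabi--Yau manifold, specialization, simultaneous resolution, vanishing cycle, algebraic cycle, stringy E-function}

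\begin{abstract}
We show that having a smooth minimal model is not preserved by specialization in smooth projective families, in any dimension $n\geq4$. The general fiber can be a blow-up of a manifold with trivial or with ample canonical bundle. The examples come from simultaneous resolutions of nodal degenerations, and in dimension four we determine exactly when these exist. A projective degeneration of fourfolds with one node has a projective simultaneous resolution after base change if and only if an algebraic cycle on a base change of the family has intersection number one with the vanishing cycle.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cX\to C$ be a smooth projective morphism with connected $n$-dimensional fibers $X_t$ over a smooth complex curve, and let $0\in C$. A \emph{smooth minimal model} of a variety is a smooth projective variety which is birational to it and has nef canonical class. If $X_t$ is rational for all $t\neq0$, then $X_0$ is rational by a theorem of Kontsevich and Tschinkel \cite{KT}. We consider the same question for minimal models: if $X_t$ has a smooth minimal model for all $t\neq0$, does $X_0$ have one?

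For surfaces the answer is yes, because the Kodaira dimension is a deformation invariant. In higher dimensions the question is a birational form of the filling-in problem, which asks whether a singular fiber can be replaced by a smooth one after base change. Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} fill in degenerations of hyper-K\"ahler manifolds whose central fiber has a non-uniruled component. In the other direction, Voisin \cite{Vo90} gives nodal degenerations of fourfolds which have no smooth filling, although their monodromy is finite. Wang shows that a smoothing of a singular Gorenstein terminal minimal threefold is never birational to a smooth projective family of minimal threefolds (\cite{Wa03} \S6). These negative results do not allow the general fiber to be blown up. Once this is allowed, some nodal fibers can be filled in, and the answer to our question is no.

\begin{theorem}\label{thm:main}
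For every $n\geq4$ there is a smooth projective family $\cX\to C$ of $n$-dimensional varieties with the following properties.
\begin{enumerate}
\item For $t\neq0$, $X_t$ is the blow-up, along a smooth center, of a smooth projective variety with trivial canonical bundle.
\item $X_0$ has no smooth minimal model.
\end{enumerate}
The same holds with ``ample'' in place of ``trivial''.
\end{theorem}

For $n=4$ we can say precisely which nodal degenerations are dominated by smooth projective families. Call a flat projective morphism $\cY\to C$ with irreducible fibers a \emph{nodal family} if it is smooth except at one point $P$, which is a node (ordinary double point) of $Y_0$. For small $t\neq0$ let $\delta\subset Y_t$ be the vanishing sphere. A \emph{simultaneous resolution} is a projective birational morphism $\cX\to\cY$ such that $\cX$ is smooth over $C$. It need not be an isomorphism on the general fiber. A \emph{base change} is the pull-back by a morphism of smooth pointed curves $(C',0)\to(C,0)$ with a single point over $0$; in particular we may always shrink $C$.

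\begin{theorem}\label{thm:criterion}
For a nodal family $\cY\to C$ of fourfolds, the following are equivalent.
\begin{enumerate}
\item After a base change, $\cY$ has a simultaneous resolution.
\item After a base change, there is an algebraic cycle $\cZ$ of codimension two on $\cY$, with integer coefficients, such that $\cZ\cdot\delta=\pm1$.
\item After a base change, $P$ lies on a closed subscheme $\cB\subset\cY$ which is smooth over $C$ of relative dimension two.
\end{enumerate}
\end{theorem}

Here $\cZ\cdot\delta$ is the value on $\delta$ of the class of $\cZ$ in $H^4(\cY-P,\zz)$. Kuznetsov \cite{Ku} shows that even-dimensional nodes always have simultaneous \emph{categorical} resolutions after base change. For geometric resolutions, Theorem \ref{thm:criterion} gives a global obstruction.

\begin{corollary}\label{cor:pencil}
A Lefschetz pencil of hypersurfaces of degree $d\geq3$ in $\pp^5$ has no simultaneous resolution near a singular member, even after base change.
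\end{corollary}

The smooth families in Theorem \ref{thm:main} are obtained by blowing up a subvariety of half the dimension which passes through a node. To see that $X_0$ has no smooth minimal model, we use Batyrev's stringy E-function \cite{Ba}. Its failure to be a polynomial excludes crepant resolutions, as in the work of Choy and Kiem \cite{CK}, and it excludes smooth minimal models for the same reason (Theorem \ref{thm:test}). What we need is the following.

\begin{proposition}\label{prop:stringy}
Let $Y$ be a projective variety of dimension $2m\geq4$ whose only singular point is a node. Let $T$ be a point or a smooth projective curve of genus at least one. Then $E_{st}(Y\times T;u,v)$ is not a polynomial.
\end{proposition}

Section 2 states the results that we quote. Proposition \ref{prop:stringy} and Theorem \ref{thm:main} are proved in section 3, using a local computation which is carried out in section 4. In section 5 we prove the main implication (1)$\Rightarrow$(2) of Theorem \ref{thm:criterion}, by locating the exceptional quadric of the node on an arbitrary simultaneous resolution. Section 6 contains the implication (2)$\Rightarrow$(3) and the proof of Corollary \ref{cor:pencil}.

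The local blow-up has classical precedents. For surfaces it is Atiyah's simultaneous resolution \cite{At}. For fourfolds it is familiar from cubics containing a plane \cite{Vo86}, and its central fiber is one of the contractions classified by Andreatta and Wi\'sniewski \cite{AW}. We do not decide the specialization question for $n=3$. Also, Theorem \ref{thm:criterion} concerns smooth families with a morphism to $\cY$, and makes no claim about those which are only birational to $\cY$.

\section{Preliminaries}

Let $W$ be a variety with Gorenstein terminal singularities. Choose a resolution $\sigma:V\to W$ whose exceptional locus is a simple normal crossing divisor $\bigcup_{i\in I}D_i$, and write $K_V=\sigma^*K_W+\sum a_iD_i$. For $J\subset I$ let $D_J^0$ be the set of points lying on $D_j$ exactly for $j\in J$. The stringy E-function is
\begin{equation}\label{eq:Est}
E_{st}(W;u,v)=\sum_{J\subset I}E(D_J^0;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1},
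\end{equation}
where $E$ denotes the Hodge--Deligne polynomial. It does not depend on $\sigma$ (\cite{Ba} Theorem 3.4), and it equals $E(W;u,v)$ if $W$ is smooth. Two birational projective terminal varieties with nef canonical classes have the same discrepancy divisor on a common resolution (\cite{Wa98} Theorem 1.4). Together these facts give the following.

\begin{theorem}\label{thm:test}
Let $W$ be a projective variety with Gorenstein terminal singularities and nef canonical class. If $W$ has a smooth minimal model $Z$, then $E_{st}(W;u,v)$ is the polynomial $E(Z;u,v)$.
\end{theorem}

We use three standard facts from birational geometry.
\begin{enumerate}
\item[(B1)] A local complete intersection which is smooth outside codimension four is locally factorial (\cite{SGA2} XI 3.14). If $\pi$ is a projective birational morphism from a smooth variety to a locally factorial one, there is an effective exceptional divisor $G$ such that $-G$ is $\pi$-ample (\cite{KM} Lemma 2.62). Its support is the whole exceptional locus.
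\item[(B2)] A numerically trivial $\qq$-divisor on a smooth projective variety, which is exceptional for a birational morphism to a normal variety, is zero (\cite{KM} Lemma 3.39).
\item[(B3)] A divisor over a smooth variety whose center has codimension $c\geq2$ has discrepancy at least $c-1$. If its discrepancy is $1$, then $c=2$ and its valuation is the order of vanishing along the center. Both claims are seen by blowing up the center at its generic point.
\end{enumerate}

Finally, let $R$ be the local ring of an isolated hypersurface singularity of an algebraic variety, and let $\Ran$ be the analytic local ring. Write $\CM(R)$ for the triangulated category of maximal Cohen--Macaulay modules modulo free modules. Two modules are isomorphic in $\CM(R)$ exactly when they become isomorphic after adding free summands.
\begin{enumerate}
\item[(M1)] Every object of $\CM(R)$ is isomorphic to its second syzygy \cite{Ei}.
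\item[(M2)] The analytic hypersurfaces $f=0$ and $f+xy=0$, where $x,y$ are new variables, have equivalent categories $\CM$ \cite{Kn}.
\item[(M3)] The functor $\CM(R)\to\CM(\Ran)$ is fully faithful, and every object is a direct summand of one in its image. This follows by applying the same statement for completions (\cite{KMV} Appendix A; see also \cite{Or}) to both rings.
\item[(M4)] If an exact functor as in (M3) is surjective on Grothendieck groups, then it is an equivalence (\cite{Th} Theorem 2.1).
\end{enumerate}

\section{Proof of Proposition \ref{prop:stringy} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:stringy}]
Put $w=uv$. Blowing up the node $P$ resolves $Y$. The exceptional divisor is a smooth quadric of odd dimension $2m-1$, with discrepancy $2m-2$ and Hodge--Deligne polynomial $(1-w^{2m})/(1-w)$. By \eqref{eq:Est},
\[
E_{st}(Y)=E(Y-P)+\frac{1-w^{2m}}{1-w^{2m-1}}
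=E(Y-P)+w+\frac{1}{1+w+\cdots+w^{2m-2}}.
\]
Since $m\geq2$, there is a root of unity $\zeta\neq1$ with $\zeta^{2m-1}=1$, and $E_{st}(Y)$ has a pole along $uv=\zeta$. Taking the product of the resolution with $T$ gives $E_{st}(Y\times T)=E_{st}(Y)E(T)$. Now $E(T)$ is $1$ or $1-gu-gv+uv$ with $g\geq1$, and neither vanishes identically on $uv=\zeta$. So the pole remains.
\end{proof}

The next statement will be proved in section \ref{sec:blowup}.

\begin{proposition}\label{prop:blowup}
Let $\cY\to C$ be a nodal family of relative dimension $2m$, $m\geq1$, and let $\cB\subset\cY$ be a closed subscheme containing $P$.
\begin{enumerate}
\item If $\cB$ is smooth over $C$ of relative dimension $m$ at $P$, then $\cB\cdot\delta=\pm1$.
\item If this holds at every point of $\cB$, then the blow-up of $\cY$ along $\cB$ is smooth over $C$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
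First let $n=2m\geq4$ and fix $d\geq n+2$. Let $x_0,\dots,x_m,y_0,\dots,y_m$ be coordinates on $\pp^{2m+1}$. Put $\Pi=\{x_0=\cdots=x_m=0\}\cong\pp^m$, and let $P\in\Pi$ be the point where only $y_0$ is nonzero. The hypersurfaces of degree $d$ containing $\Pi$ have equations
\[
x_0A_0+\cdots+x_mA_m=0,\qquad \deg A_i=d-1.
\]
Their singular points on $\Pi$ are the common zeros of the $m+1$ forms $A_i|_\Pi$.

Let $f_1$ be such an equation with general $A_i$. Then the $A_i|_\Pi$ have no common zero, and $\{f_1=0\}$ is smooth away from $\Pi$ by Bertini's theorem. So it is smooth. Let $f_0$ be an equation in which the $A_i$ are general among the forms vanishing at $P$. For the same reasons, $P$ is the only singular point of $\{f_0=0\}$. The quadratic part of $f_0$ at $P$ is $\sum x_iL_i$, where the $L_i$ are general linear forms in the affine coordinates. Since $x_0^2+\sum_{i\geq1}x_iy_i$ has this shape and is nondegenerate, $P$ is a node.

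Hence $\cY=\{f_0+tf_1=0\}$ is a nodal family over a neighborhood $C$ of $0$ in the affine line. Let $\cX$ be its blow-up along $\Pi\times C$. It is smooth and projective over $C$ by Proposition \ref{prop:blowup}. For $t\neq0$, $X_t$ is the blow-up of the smooth hypersurface $Y_t$ along $\Pi$. The bundle $K_{Y_t}=\cO(d-n-2)$ is trivial for $d=n+2$ and ample for $d>n+2$.

The fiber $X_0$ is smooth and connected, and it is isomorphic to $Y_0$ over $Y_0-\Pi$. So it is birational to $Y_0$, which is Gorenstein and terminal with nef canonical class. By Theorem \ref{thm:test} and Proposition \ref{prop:stringy}, $X_0$ has no smooth minimal model.

For $n=2m+1\geq5$, use the family $\cX\times T$, where $T$ is a curve of genus one if $d=2m+2$ and of genus two if $d>2m+2$. The same two results apply to $Y_0\times T$.
\end{proof}

\section{Analysis of the blow-up at a node}\label{sec:blowup}

Both parts of Proposition \ref{prop:blowup} follow from a normal form.

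\begin{lemma}\label{lem:normal}
Suppose that $\cB$ is smooth over $C$ of relative dimension $m$ at $P$. Then there are analytic coordinates $x_0,\dots,x_m,y_1,\dots,y_m,t$ centered at $P$, and a function $\tau(t)$ with $\tau(0)=0$, such that
\begin{equation}\label{eq:normal}
\cY=\Bigl\{x_0(x_0-\tau(t))+\sum_{i=1}^mx_iy_i=0\Bigr\},\qquad
\cB=\{x_0=\cdots=x_m=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Near $P$, the family $\cY$ is a hypersurface $\Phi=0$ in $\cc^{2m+1}\times C$. Choose coordinates in which $\cB=\{x=0\}$, so that $\Phi=\sum_{i=0}^mx_iA_i$. All $A_i$ vanish at $P$. Their differentials have rank $m$ on the tangent space of $\{x=t=0\}$, because a vector there killed by all of them lies in the kernel of the Hessian of $\Phi|_{t=0}$. After renumbering, we may take $y_i=A_i$ for $i\geq1$. Write
\[
A_0=-\tau(t)+x_0c+\sum_{i\geq1}(x_iu_i+y_iw_i)
\]
with analytic functions $c,u_i,w_i$, and put $U=c-\sum u_iw_i$. Then
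\[
\Phi=x_0(Ux_0-\tau)+\sum_{i\geq1}(x_i+x_0w_i)(y_i+x_0u_i).
\]
As the Hessian is nondegenerate, $U$ is a unit. In the coordinates $Ux_0$, $U(x_i+x_0w_i)$, $y_i+x_0u_i$, the function $U\Phi$ has the required form, and the equations of $\cB$ are unchanged.
\end{proof}

\noindent\textbf{Proof of (1).}
For small $t\neq0$ the fiber $Y_t$ is smooth, so $\tau(t)\neq0$. After dividing all coordinates by $\tau(t)/2$, its equation is $(x_0-1)^2+\sum x_iy_i=1$. The vanishing sphere is the locus where $x_0$ is real and $y_i=\bar x_i$. It meets $\{x=0\}$ only at the origin, and does so transversally. Hence $\cB\cdot\delta=\pm1$.

\medskip\noindent\textbf{Proof of (2).}
Away from $P$, both $\cY$ and $\cB$ are smooth over $C$, and so is the blow-up. Near $P$ we use \eqref{eq:normal}. In the chart $x_j=x_0\xi_j$ the strict transform is
\[
x_0-\tau+\sum_{j\geq1}\xi_jy_j=0.
\]
For $i\geq1$, in the chart $x_j=x_i\xi_j$ it is
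\[
\xi_0(x_i\xi_0-\tau)+y_i+\sum_{j\neq0,i}\xi_jy_j=0.
\]
These equations can be solved for $x_0$ and for $y_i$ respectively, so every chart is smooth over $C$. \qed

\section{The exceptional divisors of a simultaneous resolution}

In this section $\cY\to C$ is a nodal family of fourfolds and $\pi:\cX\to\cY$ is a simultaneous resolution. We prove the following.

\begin{proposition}\label{prop:center}
After a base change, some exceptional divisor of $\pi$ maps onto a subvariety $\cB\subset\cY$ which contains $P$ and is smooth over $C$ of relative dimension two at $P$.
\end{proposition}

The variety $\cY$ is normal, and it is locally factorial by (B1). Thus $\pi$ has connected fibers and is an isomorphism outside codimension two in $\cY$. It follows that each $X_t$ is irreducible and each $\pi_t:X_t\to Y_t$ is birational. Therefore all exceptional prime divisors $\cE_i$ of $\pi$ dominate $C$. After a base change we may assume that for $t\neq0$ the $E_{i,t}=\cE_i|_{X_t}$ are distinct prime divisors. By (B1) they are all the exceptional divisors of $\pi_t$.

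Write $K_\cX=\pi^*K_\cY+\sum a_i\cE_i$. The generic point of $\pi(\cE_i)$ is a smooth point of $\cY$, so (B3) gives
\begin{equation}\label{eq:ai}
a_i\geq\operatorname{codim}\pi(\cE_i)-1\geq1.
\end{equation}
The fibers of $\pi(\cE_i)\to C$ have dimension at most two. Hence $D=\sum a_i\cE_i|_{X_0}$ is $\pi_0$-exceptional, and by adjunction it is the discrepancy divisor of $\pi_0$.

\begin{lemma}\label{lem:three}
A prime divisor $F\subset X_0$ which is mapped to a point by $\pi$ has coefficient at least $3$ in $D$.
\end{lemma}

\begin{proof}
Let $H$ be a divisor on $\cY$ which is very ample over $C$. Then $[F]\cdot\pi^*H=0$ in $H^4(X_0,\qq)$. Parallel transport to a fiber $X_t$, $t\neq0$, takes $[F]$ to a class $\alpha$ with $\alpha\cdot\pi^*H=0$. As $\pi_t$ is a birational morphism of smooth projective varieties, we can write
\[
\alpha=\pi_t^*\beta+\sum c_i[E_{i,t}],\qquad\beta\in H^2(Y_t,\qq),\quad c_i\in\qq.
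\]
Pushing $\alpha\cdot\pi^*H$ forward gives $\beta\cdot H=0$, so $\beta=0$ by the hard Lefschetz theorem.

Let $k\leq2$ be the largest dimension of $\pi(E_{i,t})$ with $c_i\neq0$, and suppose that $k\geq1$. Cut $X_t$ by $k$ general members of $|\pi^*H|$ and $2-k$ general very ample divisors. The result is a smooth surface $S$ which maps birationally onto its image. The divisor $\sum c_iE_{i,t}|_S$ is a nonzero combination of curves contracted by $\pi$, so its self-intersection is negative. But this number is zero, since $\alpha\cdot\pi^*H=0$. Hence $k=0$.

Transporting back, we see that the exceptional divisor $F-\sum c_i\cE_i|_{X_0}$ is numerically trivial. It is zero by (B2). So $F$ lies on some $\cE_i$ with $c_i\neq0$. For this $i$ the image $\pi(\cE_i)$ is a curve in the fivefold $\cY$, and $a_i\geq3$ by \eqref{eq:ai}.
\end{proof}

Let $Q\subset\pp^4$ be the exceptional quadric of the blow-up of $Y_0$ at $P$, and let $\nu$ be its valuation. Thus $\nu$ is the order of vanishing at $P$, and its discrepancy over $Y_0$ is $2$. From now on $F$ denotes the center of $\nu$ on $X_0$.

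\begin{lemma}\label{lem:F}
The center $F$ is a surface and $\nu$ is the order of vanishing along $F$. Exactly one $\cE_i$, say $\cE_1$, contains $F$. We have $a_1=1$ and $\nu(\cE_1|_{X_0})=1$.
\end{lemma}

\begin{proof}
If $a$ is the discrepancy of $\nu$ over $X_0$, then $2=a+\nu(D)$. Since $\cY\to C$ is not smooth at $P$, the fiber $\pi^{-1}(P)$ lies in the exceptional locus $\bigcup\cE_i$. So $\nu(D)\geq1$. If $F$ were a divisor, it would have coefficient $2$ in $D$, contrary to Lemma \ref{lem:three}. So $a\geq1$. Hence $a=\nu(D)=1$, and the lemma follows from (B3).
\end{proof}

Put $\cB=\pi(\cE_1)$. By (B3), $\cB$ has codimension two in $\cY$, and the valuation of $\cE_1$ is the order of vanishing along $\cB$. Clearly $P\in\cB$. We will bound the multiplicity of $\cB$ at $P$ by means of a linear system on $Q$.

At the generic point of $F$ in $X_0$, choose regular parameters $e,e'$ such that $e$ is an equation of $\cE_1|_{X_0}$. Passing to graded rings for $\nu$, the map $\pi_0^*$ gives an injection
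\begin{equation}\label{eq:graded}
\cc[z_0,\dots,z_4]/(q)\hookrightarrow\cc(F)[e,e'],
\end{equation}
where $q$ is the equation of $Q$. On both sides the fractions of degree zero form the residue field of $\nu$. So \eqref{eq:graded} defines a birational map $F\times\pp^1\dashrightarrow Q$. It is linear on the fibers $\pp^1$, and so it maps a general fiber isomorphically onto a line. We obtain a surface $\Sigma$ of lines on $Q$, exactly one of which passes through a general point.

Recall that $Q$ is the variety of Lagrangian lines in a symplectic $\pp^3$. The lines on $Q$ correspond to the points of this $\pp^3$, and two of them meet exactly when the points are orthogonal. The lines through a given point of $Q$ form a line in $\pp^3$. Hence $\Sigma$ has degree one, so it is a plane $p^\perp$. In other words, $\Sigma$ consists of the lines meeting a fixed line $\ell\subset Q$. Choose coordinates with
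\[
q=z_0^2+z_1z_3+z_2z_4,\qquad\ell=\{z_0=z_1=z_2=0\}.
\]
The projection $\rho=(z_0:z_1:z_2):Q-\ell\to\pp^2$ is smooth, and its image is the complement of $o=(1:0:0)$. Its fibers are the sets $L-\ell$ with $L\in\Sigma$, $L\neq\ell$. In particular $\cc(F)=\rho^*\cc(\pp^2)$.

By (B1) there is a divisor $G=\sum b_i\cE_i$, with all $b_i>0$, such that $-G$ is $\pi$-very ample. Put
\[
N=b_1,\qquad J=(\pi_*\cO_\cX(-G))_P\subset\cO_{\cY,P}.
\]
Every $g\in J$ vanishes to order at least $N$ along $\cB$. By Lemma \ref{lem:F}, it also satisfies $\nu(g|_{Y_0})\geq N$. Let $\bar g\in H^0(Q,\cO(N))$ be the part of degree $N$ of $g|_{Y_0}$, and put $V=\{\bar g:g\in J\}$.

\begin{lemma}\label{lem:V}
The space $V$ consists of forms in $z_0,z_1,z_2$. The rational map which it defines on $\pp^2$ has two-dimensional image.
\end{lemma}

\begin{proof}
Under \eqref{eq:graded}, $\bar g$ becomes $c_ge^N$, where $c_g\in\cc(F)$ is the restriction to $F$ of the section $g$ of $\cO_\cX(-G)$. These sections embed $F$ in a projective space. So the ratios of elements of $V$ generate the field $\cc(F)=\rho^*\cc(\pp^2)$. Moreover, on a general line $L\in\Sigma$, a nonzero $\bar g$ vanishes only at the point $e=0$, and it does so to order $N$.

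Choose $\bar g_1,\bar g_2\in V$ with nonconstant ratio. As a function on $\pp^2$, this ratio vanishes along some irreducible curve $h(z_0,z_1,z_2)=0$. Then $\bar g_1$ vanishes on the surface $\{h=0\}\subset Q$, which contains $\ell$. Therefore the point $e=0$ of a general $L\in\Sigma$ is $L\cap\ell$. It follows that for every $\bar g\in V$ the function $\bar g/z_0^N$ is constant on the general fiber of $\rho$. So $\bar g$ is the pull-back of a rational section of $\cO_{\pp^2}(N)$. This section is regular outside $o$, and hence it is a form in $z_0,z_1,z_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:center}]
Let $B_0$ be the scheme-theoretic fiber of $\cB$ over $0$, and let $\mathfrak a\subset\cc[z]/(q)$ be the ideal of its tangent cone at $P$. This ideal defines a one-dimensional scheme $\Gamma\subset Q$ whose degree is the multiplicity of $B_0$ at $P$. We show that $\deg\Gamma=1$.

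By the Morse lemma with parameters, $\cY$ is analytically $\{q(z)=h(t)\}$ near $P$. So the Lie algebra $\mathfrak{so}(q)$ acts on this germ by vector fields which kill $t$ and preserve the degree in $z$. Let $g\in J$ and $\xi_1,\dots,\xi_j\in\mathfrak{so}(q)$ with $j<N$. Then $\xi_1\cdots\xi_jg$ vanishes on $\cB$, and therefore
\[
\xi_1\cdots\xi_j\bar g\in\mathfrak a.
\]
Let $\hat Q$ be the affine cone over $Q$ with its vertex removed. The fields in $\mathfrak{so}(q)$ generate the tangent bundle of $\hat Q$. Consequently, locally on $\hat Q$,
\begin{equation}\label{eq:derivatives}
\mathfrak a\cO_{\hat Q}\text{ contains all derivatives of order}<N\text{ of all }\bar g\in V.
\end{equation}

Suppose that $\Gamma$ has a point $x\notin\ell$. By \eqref{eq:derivatives} and the smoothness of $\rho$, every plane curve $\bar g=0$ has multiplicity at least $N$ at $\rho(x)$. As its degree is $N$, it is a union of lines through $\rho(x)$. Then $V$ defines a map with image of dimension at most one, contrary to Lemma \ref{lem:V}. So $\Gamma$ is supported on $\ell$.

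Where $z_4\neq0$, the functions $z_0,z_1,z_3,z_4$ are coordinates on $\hat Q$. The cone over $\ell$ is $\{z_0=z_1=0\}$, and
\[
\bar g\equiv\bar g(z_0,\,z_1,\,-z_1z_3/z_4)\pmod{(z_0,z_1)^{N+1}}.
\]
The right side is a binary form in $z_0,z_1$ over $\cc(z_3,z_4)$, namely the restriction of $\bar g$ to the generic line through $o$. By Lemma \ref{lem:V} these binary forms are not all proportional. In particular they are not all multiples of the $N$-th power of one linear form, so their partial derivatives of order $N-1$ span the linear forms in $z_0,z_1$. By \eqref{eq:derivatives} and Nakayama's lemma, $\mathfrak a$ generates $(z_0,z_1)$ at the generic point of the cone over $\ell$. Thus $\Gamma$ is generically reduced, and $\deg\Gamma=1$.

The multiplicity of the local domain $\cO_{\cB,P}$ is at most that of $\cO_{\cB,P}/(t)$, which we have shown to be one. A point of multiplicity one on a variety is smooth (\cite{Na} Theorem 40.6). So $\cB$ is smooth at $P$, and $t$ vanishes there to order one. This means that $\cB\to C$ is smooth at $P$.
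\end{proof}

\section{Smooth surfaces through the node}

We now assume condition (2) of Theorem \ref{thm:criterion} and construct $\cB$ as in (3). It will be a degeneracy locus of sections of a sheaf, as in Kleiman's method for smoothing cycles \cite{Kl69}. The cycle $\cZ$ is used to find a sheaf with the right stalk at $P$.

After a base change we may assume that $C$ is affine and that, for some $k\geq1$, the analytic germ of $\cY$ at $P$ is
\[
\Phi=x_0y_0+x_1y_1+x_2y_2=0,\qquad\text{where }y_0=x_0-t^k.
\]
Put $R=\cO_{\cY,P}$.

\begin{lemma}\label{lem:equiv}
The functor $\CM(R)\to\CM(\Ran)$ is an equivalence.
\end{lemma}

\begin{proof}
By (M2), $\CM(\Ran)$ is equivalent to the category $\CM$ of the plane curve $x_0(x_0-t^k)=0$. The Grothendieck group of the latter is generated by the structure sheaves of the two smooth branches, and their classes add up to zero. So $K_0(\CM(\Ran))$ is cyclic.

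A maximal Cohen--Macaulay $\Ran$-module is locally free away from $P$. Hence it restricts to a vector bundle on the sphere $\delta\cong S^4$, for $t$ small along a fixed ray. On $S^4$ the second Chern number is additive in exact sequences. This defines a homomorphism
\[
\lambda:K_0(\CM(\Ran))\to\zz.
\]
Let $W\subset\cY$ be a subvariety of codimension two, and take the sixth syzygy of $\cO_W$ in a resolution by vector bundles. Its stalk at $P$ is a maximal Cohen--Macaulay $R$-module. The vector bundles are trivial near $P$, and $c_2(\cO_W)=-[W]$ on $\cY-P$. So $\lambda$ takes the value $-W\cdot\delta$ on this module.

Applying this to the components of $\cZ$, we see that $\lambda$ maps the image of $K_0(\CM(R))$ onto $\zz$. A surjection from a cyclic group onto $\zz$ is an isomorphism. Therefore $K_0(\CM(R))\to K_0(\CM(\Ran))$ is surjective, and (M3) and (M4) finish the proof.
\end{proof}

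Consider the skew-symmetric matrix
\[
\Psi=\begin{pmatrix}
0&x_0&x_1&x_2\\
-x_0&0&y_2&-y_1\\
-x_1&-y_2&0&y_0\\
-x_2&y_1&-y_0&0
\end{pmatrix},
\]
whose Pfaffian is $\Phi$. With its Pfaffian adjoint it forms a matrix factorization of $\Phi$. So $M=(\Ran)^4/\ker\Psi$ is a maximal Cohen--Macaulay module. It is minimally generated by the images $\epsilon_0,\dots,\epsilon_3$ of the standard basis, and $\Psi$ induces a skew form $\omega$ on it. Away from $P$, the module $M$ is locally free of rank two and $\omega$ is nondegenerate. There the zero scheme of a section $s\in M$ is defined by the ideal $\omega(s,M)$.

\begin{lemma}\label{lem:section}
If the value $s(P)\in M\otimes\cc(P)=\cc^4$ is general, then the ideal $\omega(s,M)$ defines a germ through $P$ which is smooth over $C$ of relative dimension two.
\end{lemma}

\begin{proof}
Lift $s$ to a vector $\tilde s$ of functions on the ambient space $\cc^5\times C$. We may assume that its $\epsilon_0$-coordinate is a unit. Then $s,\epsilon_1,\epsilon_2,\epsilon_3$ generate $M$, so the ideal is generated by the three functions $\tilde s^{\,T}\Psi\epsilon_j$, $j=1,2,3$.

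These functions vanish at $P$, and their differentials at $P$ along $t=0$ depend only on $s(P)$. For $s(P)=\epsilon_0$ the differentials are $dx_0,dx_1,dx_2$. So they are independent for general $s(P)$. The three functions then cut out a germ in $\cc^5\times C$ which is smooth over $C$ of relative dimension two. Expanding the Pfaffian in the basis $\tilde s,\epsilon_1,\epsilon_2,\epsilon_3$ shows that $\Phi$ lies in the ideal they generate. So this germ is contained in $\cY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication (3)$\Rightarrow$(1) is Proposition \ref{prop:blowup}(2). The implication (1)$\Rightarrow$(2) follows from Propositions \ref{prop:center} and \ref{prop:blowup}(1).

Assume (2). By Lemma \ref{lem:equiv} there is a coherent sheaf $\cG$ on $\cY$ whose analytic stalk at $P$ is maximal Cohen--Macaulay and isomorphic to $M$ in $\CM(\Ran)$. Replace $\cG$ by its sixth syzygy in a resolution by vector bundles. This makes $\cG$ locally free on the smooth fivefold $\cY-P$, and by (M1) it preserves the condition at $P$. After adding a trivial bundle and twisting, we may assume that
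\[
\cG_P\otimes\Ran\cong M\oplus(\Ran)^{r-2},\qquad r=\operatorname{rank}\cG,
\]
and that $\cG$ is generated by a finite-dimensional space of global sections.

Choose general sections $s_1,\dots,s_{r-1}$ in this space. Let $\cB^\circ\subset\cY-P$ be the scheme where they are linearly dependent, and let $\cB$ be its closure in $\cY$. We apply Kleiman's transversality theorem \cite{Kl74} on the smooth fourfold $Y_0-P$. The locus where the sections have rank at most $r-3$ has codimension six, so it is empty. The scheme $\cB^\circ\cap Y_0$ is smooth of codimension two. Near each of its points, $\cB^\circ$ is therefore given by two equations whose differentials are independent on $Y_0$. So $\cB$ is smooth over $C$ of relative dimension two at these points.

Near $P$, the sections $s_1,\dots,s_{r-2}$ project to a basis of $(\Ran)^{r-2}$. The quotient of $\cG_P\otimes\Ran$ by them is thus identified with $M$, and the image $s\in M$ of $s_{r-1}$ has a general value at $P$. On a punctured neighborhood of $P$, the scheme $\cB^\circ$ is the zero scheme of $s$. By Lemma \ref{lem:section}, $\cB$ contains $P$ and is smooth over $C$ of relative dimension two there.

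So $\cB\to C$ is smooth along its whole fiber over $0$. As it is proper, it is smooth of relative dimension two after shrinking $C$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pencil}]
The monodromy of the pencil acts irreducibly on the primitive cohomology $H^4_{\mathrm{prim}}(Y_t,\qq)$, which is not purely of type $(2,2)$ for $d\geq3$. Hence every Hodge class in $H^4(Y_t,\qq)$ is a multiple of the square of the hyperplane class, for all but countably many $t$. This is the Noether--Lefschetz theorem (\cite{Vo03} Chapter 3). Such a class vanishes on $\delta$. So condition (2) of Theorem \ref{thm:criterion} fails.
\end{proof}

\end{document}
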